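\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gd}{\delta}
\newcommand{\gb}{\beta}
\newcommand{\gG}{\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Leaf height in the critical beta-splitting tree]
{The Critical Beta-splitting Random Tree: Mixed Moments and Local Large Deviations of Leaf Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

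\begin{abstract}
A random leaf of the $n$-leaf critical beta-splitting tree has a height $D_n$ in the continuous-time model and a hop-height $L_n$ in the discrete-time model. Aldous and Janson found complete asymptotic expansions of both means. Their method also gave the higher moments, moment generating function and large deviations of $D_n$, but not those of $L_n$. We show that every mixed moment $\E[L_n^pD_n^q]$ has a complete expansion, and that for large $n$ it equals a convergent series of gamma ratios and their derivatives. In particular we find $\var[L_n]$ up to $O(n^{-1}\log^3n)$. We then expand the moment generating function of $L_n$ to all orders in $1/\log n$, and do the same for $\Pr(L_n=k)$, uniformly when $k/\log^2n$ stays in a compact subset of $(0,\infty)$. Sharp estimates for both tails follow.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Digamma function, harmonic descent chain, large deviations, local limit theorem, random tree.

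\noindent MSC 60C05; 05C05, 60F10, 60J10.

\tableofcontents

\section{Introduction}

\subsection{The tree model}
Put $h_m:=\sum_{i=1}^m1/i$, with $h_0=0$. The critical beta-splitting tree \cite{Ald} is grown from one clade of $n$ leaves. Any clade of size $m\ge2$ divides, independently of the others, into a left clade of size $i$ and a right clade of size $m-i$ with probability
\[
\frac{m}{2h_{m-1}}\cdot\frac1{i(m-i)},\qquad 1\le i\le m-1,
\]
and clades of size one are the leaves. In the discrete-time tree each division takes one unit of time. In the continuous-time tree a clade of size $m$ waits an exponential time of rate $h_{m-1}$ before dividing. See \cite{AJ2} for a survey.

\subsection{Leaf heights}
Choose a leaf uniformly at random. In continuous time, the size of the clade containing it is the \emph{harmonic descent chain} \cite{AJL}, which starts at $n$, moves from $m$ to $i\in\{1,\dots,m-1\}$ at rate $1/(m-i)$, and stops at $1$. The \emph{height} $D_n$ is its absorption time, and the \emph{hop-height} $L_n$ is its number of jumps.

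Aldous and Pittel \cite{AP} found the leading terms of the means and variances, and central limit theorems. Other proofs of the latter are in \cite{Kol} and, with joint convergence, in \cite{INY}. Aldous and Janson \cite{AJ4} obtained complete expansions of $\E[D_n]$ and $\E[L_n]$ by Mellin analysis. Chorbadzhiyska, Minchev and Savov \cite{CMS} turned the expansion of $\E[D_n]$ into an identity and extended it to the whole beta-splitting family. The occupation probabilities of the chain are studied in \cite{BCM,Svi}, and the maximal hop-height in \cite{Ma}.

The analysis in \cite{AJ4} covers all moments of $D_n$, its moment generating function and its large deviations. For $L_n$ it stops at the mean, as is pointed out in \cite[Remark~1.7]{AJ4}. This article supplies the missing results, in forms that are joint with $D_n$ for moments and local for large deviations.

\subsection{Summary of results}
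Let $\psi$ be the digamma function, $\gamma=-\psi(1)$, and
\[
\phi(s):=\psi(1+s)-\psi(1).
\]
By \cite[Lemma~3.1]{AJ4}, the zeros of $s\mapsto\phi(-s)$ are $\gb_0=0$ and one point $\gb_i\in(i,i+1)$ for each $i\ge1$. (There $\gb_i$ is written $1-s_i$; thus $\gb_1\doteq1.567$.) Let
\[
\cS:=\{\gb_i+m:\ i,m\ge0\text{ integers}\}.
\]

\begin{theorem}\label{Tmom}
Let $p,q\ge0$ be integers with $d:=2p+q\ge1$. There are an integer $n_0$ and real coefficients $c_{s,j}$, growing at most polynomially in $s$ and with $c_{s,d}=0$ for $s>0$, such that for every $n\ge n_0$
\begin{equation}\label{exact}
\E[L_n^pD_n^q]=\sum_{s\in\cS}\sum_{j=0}^dc_{s,j}\,
\frac{\partial^j}{\partial s^j}\frac{\gG(1+s)\gG(n)}{\gG(n+s)},
\end{equation}
the series being absolutely convergent. Moreover, there are polynomials $P_s$, with $\deg P_0\le d$ and $\deg P_s\le d-1$ for $s>0$, such that for every $\alpha>0$
\begin{equation}\label{asymp}
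\E[L_n^pD_n^q]=\sum_{s\in\cS,\ s<\alpha}P_s(\log n)\,n^{-s}
+O\bigl(n^{-\alpha}\log^{d-1}n\bigr).
\end{equation}
\end{theorem}

The proof, in Section~\ref{Smom}, constructs the coefficients recursively. The main results of \cite{AJ4}, Theorems~1.1 and~1.2 there, are the cases $(p,q)=(0,1)$ and $(1,0)$ of \eqref{asymp}, and the case $p=0$ is \cite[Theorem~11.1]{AJ4}. The identity \eqref{exact} for $(0,1)$ is \cite[Theorem~2.5]{CMS}, and for $(1,0)$ it can be derived from \cite[Theorems~2.1 and~2.4]{CMS}. To our knowledge \eqref{exact} is new whenever $p+q\ge2$, and so is \eqref{asymp} if also $p\ge1$. For related recursions, the first terms of the moments are found in \cite{GPY,IMM}.

From now on $\ell:=h_{n-1}=\log n+\gamma+O(1/n)$, and $\rho:\bbR\to(-1,\infty)$ is the inverse of $\phi$ on $(-1,\infty)$.

\begin{theorem}\label{Tcum}
For $p+q\ge1$, the joint cumulant of $p$ copies of $L_n$ and $q$ copies of $D_n$ equals
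\[
\kappa_{p,q}(\ell)+O\bigl(n^{-1}\log^{2p+q-1}n\bigr),
\]
where $\kappa_{p,q}(x)$ is a polynomial of degree at most $p+1$ in which $x^{p+1}$ has coefficient $\rho^{(p+q)}(0)/(p+1)$.
\end{theorem}

\begin{theorem}\label{Tvar}
As $n\to\infty$,
\[
\var[L_n]=v_3\ell^3+v_2\ell^2+v_1\ell+v_0+O\bigl(n^{-1}\log^3n\bigr),
\]
where, with $\Sigma:=\sum_{i\ge1}\psi'(\gb_i)/\bigl(\gb_i^2\,\psi'(1-\gb_i)\bigr)\doteq0.0478$,
\begin{align*}
v_3&=\frac{2\zeta(3)}{3\zeta(2)^3}\doteq0.1800,\qquad
v_2=\frac{4\zeta(3)^2}{\zeta(2)^4}-\frac{17}{10\zeta(2)}\doteq-0.2440,\\
v_1&=\frac{10\zeta(3)^3}{\zeta(2)^5}+\frac{6\zeta(5)}{\zeta(2)^3}-\frac{37\zeta(3)}{5\zeta(2)^2}\doteq-0.4474,\\
v_0&=\frac{11\zeta(3)^4}{\zeta(2)^6}+\frac{16\zeta(3)\zeta(5)}{\zeta(2)^4}
-\frac{118\zeta(3)^2}{15\zeta(2)^3}+\frac{166}{175}+\frac{2\Sigma}{\zeta(2)}\doteq2.336.
\end{align*}
\end{theorem}

These two theorems are proved in Section~\ref{Scum}. The coefficient $v_3$ is due to \cite{AP}. Theorem~\ref{Tvar} is the counterpart for $L_n$ of \cite[Theorem~1.3]{AJ4}.

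The remaining results involve the function
\[
\gL(t):=\int_0^1\rho(tx)\dd x,\qquad t\in\bbR.
\]

\begin{theorem}\label{Tmgf}
There are real-analytic functions $B_0,B_1,\dots$ such that for each $K\ge1$, uniformly for $t$ in compact subsets of $\bbR$,
\[
\E\bigl[e^{tL_n/\ell}\bigr]=e^{\ell\gL(t)}\Bigl(\sum_{j=0}^{K-1}B_j(t)\ell^{-j}+O(\ell^{-K})\Bigr).
\]
The first of them is
\begin{equation}\label{B0}
B_0(t)=\Bigl(\frac{\zeta(2)\,e^{-\gamma\rho(t)}}{\psi'(1+\rho(t))\,\gG(1+\rho(t))}\Bigr)^{1/2}.
\end{equation}
\end{theorem}

Section~\ref{Smgf} proves this together with a version for complex $t$. The corresponding result for $D_n$ is \cite[Theorem~1.4]{AJ4}.

We have $\rho''=-\phi''(\rho)(\rho')^3>0$, and $\rho'$ increases from $0$ to $\infty$. Hence $\gL''>0$, and $\gL'$ maps $\bbR$ bijectively onto $(0,\infty)$, with $\gL'(0)=3/\pi^2$. For $x>0$ define $t=t(x)$ and $\gL^*(x)$ by
\[
\gL'(t)=x,\qquad \gL^*(x):=tx-\gL(t).
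\]

\begin{theorem}\label{Tlocal}
There are continuous functions $C_1,C_2,\dots$ on $(0,\infty)$ such that for each $K\ge1$, uniformly for integers $k$ with $x:=k/\ell^2$ in a compact subset of $(0,\infty)$,
\[
\Pr(L_n=k)=\frac{B_0(t)\,e^{-\ell\gL^*(x)}}{\sqrt{2\pi\gL''(t)\,\ell^3}}
\Bigl(1+\sum_{j=1}^{K-1}C_j(x)\ell^{-j}+O(\ell^{-K})\Bigr).
\]
\end{theorem}

\begin{theorem}\label{Ttail}
Uniformly for integers $k$ with $x:=k/\ell^2$ in a compact subset of $(3/\pi^2,\infty)$,
\[
\Pr(L_n\ge k)=\frac{B_0(t)\,e^{-\ell\gL^*(x)}}{|t|\sqrt{2\pi\gL''(t)\,\ell}}\bigl(1+O(\ell^{-1})\bigr).
\]
The same formula holds for $\Pr(L_n\le k)$ on compact subsets of $(0,3/\pi^2)$.
\end{theorem}

Both theorems are proved in Section~\ref{Slocal}. Near $x=3/\pi^2$, Theorem~\ref{Tlocal} is a local form of the central limit theorem of \cite{AP}. The earlier large deviation results that we know are the upper tail bounds in \cite{AP} and, for $D_n$, the estimates up to a factor $n^{o(1)}$ in \cite[Theorem~1.6]{AJ4}.

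\subsection{Outline of paper}
Section~\ref{Sprel} collects facts about $\phi$ and a family of gamma ratios. Section~\ref{Sidea} writes each mixed moment as the result of repeatedly applying two operators, the Green operator of the chain and multiplication by $h_N$. Both act explicitly on the gamma ratios, and this gives Theorems~\ref{Tmom}--\ref{Tvar} in Sections~\ref{Smom} and~\ref{Scum}. In Section~\ref{Smgf} we build an approximate solution of the recurrence for the generating function and bound its error by a comparison argument. Section~\ref{Slocal} adds a bound away from the real axis and inverts the transform.

\section{Analysis preliminaries}\label{Sprel}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The digamma function}
Let $\nu(\mathrm dy):=\mathrm dy/(e^y-1)$ on $(0,\infty)$. Standard formulas \cite[Chapter~5]{NIST} give $\phi(m)=h_m$ for integers $m\ge0$, and
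\begin{gather}
\phi(s)=\sum_{m\ge1}\Bigl(\frac1m-\frac1{m+s}\Bigr)=\int(1-e^{-sy})\,\nu(\mathrm dy),\qquad \Re s>-1,\label{phi}\\
\phi(-s)=\psi(s)+\gamma+\pi\cot\pi s,\qquad \phi(-s-1)=\phi(-s)+1/s.\label{refl}
\end{gather}
Put $w_i:=1/\phi'(-\gb_i)>0$, so that $w_0=1/\zeta(2)$. The next formula is the critical case of \cite[Theorem~2.4]{CMS}; we include a short proof.

\begin{lemma}\label{Lpf}
For $\Re s>-1$, $s\ne0$, we have $1/\phi(s)=\sum_{i\ge0}w_i/(s+\gb_i)$. In particular, $\sum_iw_i/(1+\gb_i)=1$.
\end{lemma}

\begin{proof}
On the circles $|z|=R+\frac12$, $R$ an integer, $\cot\pi z$ is bounded. So Stirling's formula and \eqref{refl} give $|\phi(z)|\ge\log R-C$ there. The integral of $1/(\phi(z)(z-s))$ over the circle therefore tends to $0$, and the residue theorem gives the formula. The convergence is absolute because $w_i>0$.
\end{proof}

With $r_k:=\sum_{i\ge1}w_i\gb_i^{-k-1}$, the lemma gives
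\begin{equation}\label{rk}
\frac1{\phi(s)}=\frac{w_0}s+\sum_{k\ge0}(-1)^kr_ks^k,\qquad 0<|s|<1.
\end{equation}

Points of $\cS$ can come close to the $\gb_i$, but not too close.

\begin{lemma}\label{Lgap}
For all $i\ge0$ and $s\in\cS\setminus\{\gb_i\}$,
\[
\frac1{|\gb_i-s|}\le C\,\frac{(1+s)^3}{1+\gb_i}.
\]
\end{lemma}

\begin{proof}
This is clear if $\gb_i\ge2s+1$. Otherwise $1+\gb_i\le2(1+s)$, and it suffices to show $|\gb_i-s|\ge c(1+\gb_i)^{-2}$. For $i=0$ we have $s\ge1$, so let $i\ge1$.

By \eqref{refl}, $|\pi\cot\pi\gb_i|=\psi(\gb_i)+\gamma\le h_i$. Hence the distance $\eps_i$ from $\gb_i$ to the integers is at least $c/h_i$, and we may assume $|s-\gb_i|\le\eps_i/2$. Then $s\in(i,i+1)$, so $s=\gb_j+m$ with $j,m\ge1$. By \eqref{refl},
\[
\phi(-s)=\sum_{r=0}^{m-1}\frac1{\gb_j+r}\ge\frac1{i+1}.
\]
For $z$ between $s$ and $\gb_i$ we have $0<\phi'(-z)\le\pi^2/\sin^2\pi z\le Ch_i^2$. Since $\phi(-\gb_i)=0$, the mean value theorem gives $|s-\gb_i|\ge c/((i+1)h_i^2)$.
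\end{proof}

\subsection{Gamma ratios}
For integers $N\ge0$ and $\Re s>-1$ let
\[
g_s(N):=\prod_{r=1}^N\frac r{r+s}=\frac{\gG(1+s)\gG(N+1)}{\gG(N+1+s)},
\qquad g_s^{(j)}:=\frac{\partial^jg_s}{\partial s^j}.
\]
We regard these, and $h=(h_N)$, as sequences indexed by $N$. For $s\ge0$ the product gives
\begin{equation}\label{gbound}
(1+s)^{-N}\le g_s(N)\le N!\,(1+s)^{-N},\qquad |g_s^{(j)}(N)|\le j!\,h_N^j\,g_s(N).
\end{equation}
For fixed $s\ge0$ we have $g_s(N)\asymp N^{-s}$ as $N\to\infty$.

\begin{lemma}\label{Lmult}
For $\Re s>-1$,
\begin{equation}\label{mult}
h\,g_s=-g_s'+\phi(s)g_s-\sum_{m\ge1}\Bigl(\frac1m-\frac1{m+s}\Bigr)g_{s+m}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating Gauss's formula for ${}_2F_1(s,b;N+1+s;1)$ at $b=0$ gives, with rising factorials,
\[
\psi(N+1+s)-\psi(N+1)=\sum_{m\ge1}\frac{(s)_m}{m\,(N+1+s)_m}.
\]
The left side equals $-g_s'(N)/g_s(N)+\phi(s)-h_N$. The $m$th term on the right equals $\frac s{m(m+s)}\,g_{s+m}(N)/g_s(N)$.
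\end{proof}

\section{The central idea}\label{Sidea}

Subtract one from the state of the chain, so that it is absorbed at $0$. Its generator becomes
\[
Af(N):=\sum_{k=1}^N\frac{f(N-k)-f(N)}k.
\]
Equations involving $A$, or the operator $\Theta$ below, are always imposed for $N\ge1$. Let $Gf$ be the unique solution of $-AGf=f$ with $Gf(0)=0$.

\subsection{A recursion for the moments}
For small $\gl$ and $\mu$ put
\[
u(N):=\E\bigl[(1-\gl)^{-L_{N+1}}\,e^{\mu D_{N+1}/(1-\gl)}\bigr].
\]
Conditioning on the first jump gives $((1-\gl)h_N-\mu)u(N)=\sum_{k=1}^Nu(N-k)/k$, that is,
\begin{equation}\label{ueq}
(A+\gl h+\mu)u=0,\qquad u(0)=1.
\end{equation}
The coefficient of $\gl^p\mu^q$ in $u(N)$ is
\begin{equation}\label{upq}
u_{p,q}(N)=\frac1{p!\,q!}\E\bigl[(L_{N+1}+q)_p\,D_{N+1}^q\bigr],
\end{equation}
again with a rising factorial. Thus $u_{0,0}=1$, and for $p+q\ge1$
\begin{equation}\label{rec}
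u_{p,q}=G\bigl(h\,u_{p-1,q}+u_{p,q-1}\bigr),
\end{equation}
where terms with a negative index are omitted. Lemma~\ref{Lmult} describes multiplication by $h$, so it remains to describe $G$.

\subsection{The Green operator}
Let $\Theta f(N):=N(f(N)-f(N-1))$. Then $\Theta g_s=-sg_s$. For $\gb\ge0$, the solution of $(\Theta+\gb)y=f$ with $y(0)=0$ is
\begin{equation}\label{Gb}
G_\gb f(N):=\sum_{j=1}^N\frac{g_\gb(N)}{g_\gb(j)}\,\frac{f(j)}{j+\gb}.
\end{equation}
In particular $G_0f(N)=\sum_{j\le N}f(j)/j$, and
\begin{equation}\label{Gg}
G_\gb g_s=\frac{g_s-g_\gb}{\gb-s},\qquad s\ne\gb.
\end{equation}

\begin{proposition}\label{PG}
$G=\sum_{i\ge0}w_iG_{\gb_i}$.
\end{proposition}

This is an operator form of the series for the occupation probabilities; compare \cite{CMS,Svi}.

\begin{proof}
Let $e_m(N):=\binom Nm$ for $m\ge1$. Differentiating $(1-x)^{-m-1}=\sum_r\binom{m+r}rx^r$ in $m$ gives $\sum_{k=1}^Ne_m(N-k)/k=(h_N-h_m)e_m(N)$. Hence $Ae_m=-\phi(m)e_m$. Also $\Theta e_m=me_m$ and $e_m(0)=0$. So $Ge_m=e_m/\phi(m)$ and $G_\gb e_m=e_m/(m+\gb)$, and the two sides agree on $e_m$ by Lemma~\ref{Lpf}. Their values at $N$ depend only on $f(1),\dots,f(N)$, and $e_1,\dots,e_N$ span all functions on $\{1,\dots,N\}$.
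\end{proof}

\begin{lemma}\label{Ldecay}
If $f(N)=O(N^{-\alpha})$ with $0<\alpha<1$, then $-Ab=f$ has a solution with $b(N)=O(N^{-\alpha})$.
\end{lemma}

\begin{proof}
Take $b:=Gf-w_0\sum_{j\ge1}f(j)/j$. The term $i=0$ in Proposition~\ref{PG} leaves $-w_0\sum_{j>N}f(j)/j=O(N^{-\alpha})$. For $i\ge1$, \eqref{Gb} and \eqref{Gg} give $|G_{\gb_i}f|\le CG_{\gb_i}g_\alpha\le Cg_\alpha/(\gb_i-\alpha)$. These bounds are summable against $w_i$.
\end{proof}

\section{The mixed moments}\label{Smom}

\subsection{A class of series}
For $d\ge0$, let $\cE_d$ be the vector space of sequences $f$ such that, for all large $N$,
\begin{equation}\label{Ed}
f(N)=\sum_{s\in\cS}\sum_{j=0}^dc_{s,j}\,g_s^{(j)}(N),
\end{equation}
where $|c_{s,j}|\le C(1+s)^a$ for some $a\geq0$, and $c_{s,d}=0$ for $s>0$. For an integer $R\geq0$, the interval $[R,R+1)$ contains at most $R+1$ points of $\cS$. So by \eqref{gbound} the series converges absolutely for $N\ge a+3$.

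Fix such an $N_0$. For $N\ge N_0$ the ratio $g_s(N)/g_s(N_0)$ is non-increasing in $s$. Hence, for fixed $\alpha>0$, the terms with $s\ge\alpha$ have absolute sum at most
\begin{equation}\label{tail}
Ch_N^{d-1}\frac{g_\alpha(N)}{g_\alpha(N_0)}\sum_{s\in\cS}(1+s)^ag_s(N_0)=O\bigl(N^{-\alpha}\log^{d-1}N\bigr).
\end{equation}
Further, $g_s(N)=\gG(1+s)e^{(\gamma-h_N)s}(1+O(|s|^2/N))$ for $|s|\le\frac12$. Together with \eqref{tail} for $\alpha=1$, this shows that there is a unique polynomial $\cP f$, the \emph{polynomial part} of $f$, with
\begin{equation}\label{Pf}
f(N)=\cP f(h_N)+O\bigl(N^{-1}\log^{d-1}N\bigr).
\end{equation}
Only the terms with $s=0$ contribute to it, and
\begin{equation}\label{Pg}
\cP g_0^{(j)}(x)=\frac{\partial^j}{\partial s^j}\Bigl(\gG(1+s)e^{(\gamma-x)s}\Bigr)\Big|_{s=0}.
\end{equation}
We write $\partial$ for $\mathrm d/\mathrm dx$. Any power series in $\partial$ acts on polynomials.

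\begin{lemma}\label{Lh}
If $f\in\cE_d$, then $hf\in\cE_{d+1}$ and $\cP(hf)=x\,\cP f$.
\end{lemma}

\begin{proof}
Differentiate \eqref{mult} $j$ times. This writes $hg_s^{(j)}$ as a series in $g_s^{(j')}$ with $j'\le j+1$, and $g_{s+m}^{(j')}$ with $m\ge1$ and $j'\le j$. Its coefficients have absolute sum $O(1+s)$. Substitute this in \eqref{Ed}. Since $g_{s+m}\le g_s$, the multiple series converges absolutely for large $N$.

A point $s'\in\cS$ receives contributions only from $s=s',s'-1,\dots$, so the new coefficients grow polynomially. A derivative of order $d+1$ arises only at $s'=0$. The formula for $\cP(hf)$ follows from \eqref{Pf}.
\end{proof}

\begin{lemma}\label{LG}
If $f\in\cE_d$, then $G_0f$ and $Gf$ belong to $\cE_{d+1}$, and
\begin{equation}\label{PG0}
\partial\,\cP G_0f=\cP f,\qquad
\cP Gf=w_0\,\cP G_0f+\sum_{k\ge0}(-1)^kr_k\,\partial^k\cP f.
\end{equation}
Consequently $\phi(\partial)\,\cP Gf=\cP f$.
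\end{lemma}

\begin{proof}
For $\gb\in\{\gb_0,\gb_1,\dots\}$ and $s\in\cS$ define
\[
H_{\gb,s,j}:=\frac{\partial^j}{\partial s^j}\frac{g_s}{\gb-s}\quad(s\ne\gb),
\qquad H_{\gb,\gb,j}:=-\frac{g_\gb^{(j+1)}}{j+1}.
\]
Differentiating $(\Theta+\gb)g_s=(\gb-s)g_s$ in $s$ shows that $(\Theta+\gb)H_{\gb,s,j}=g_s^{(j)}$ in both cases.

Put $f_\gb:=\sum_{s,j}c_{s,j}H_{\gb,s,j}$. By Leibniz's rule and Lemma~\ref{Lgap}, this is a series of the form required for $\cE_{d+1}$, whose coefficients at $s$ are bounded by
\begin{equation}\label{coef}
C(1+s)^{a'}/(1+\gb),\qquad a':=a+3(d+1).
\end{equation}
Here and below $C$ does not depend on $\gb$.

Choose $N_0\ge a'+3$ such that \eqref{Ed} holds for $N\ge N_0$. Then $(\Theta+\gb)(G_\gb f-f_\gb)(N)=0$ for $N>N_0$. This recurrence has first order, so for some constant $C_\gb$
\[
G_\gb f(N)=f_\gb(N)+C_\gb\,g_\gb(N),\qquad N\ge N_0.
\]
By \eqref{Gb} and \eqref{coef}, both $G_\gb f(N_0)$ and $f_\gb(N_0)$ are $O(1/(1+\gb))$. Hence $|C_\gb|\le C(1+\gb)^{N_0-1}$ by \eqref{gbound}. Proposition~\ref{PG} now gives
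\begin{equation}\label{Gf}
Gf(N)=\sum_{i\ge0}w_if_{\gb_i}(N)+\sum_{i\ge0}w_iC_{\gb_i}g_{\gb_i}(N),\qquad N\ge N_0.
\end{equation}
Since $\sum_iw_i/(1+\gb_i)=1$, the resulting multiple series converge absolutely, and after collecting terms the coefficients grow polynomially. Thus $Gf\in\cE_{d+1}$, and likewise $G_0f=f_0+C_0\in\cE_{d+1}$.

On the function differentiated in \eqref{Pg}, the operator $\partial$ acts as multiplication by $-s$. Therefore $\partial\,\cP H_{0,0,j}=\cP g_0^{(j)}$, and $\cP H_{\gb,0,j}=(\gb+\partial)^{-1}\cP g_0^{(j)}$ for $\gb>0$. Collecting the terms with $s=0$ in \eqref{Gf} gives \eqref{PG0}. The last assertion follows from \eqref{PG0} and \eqref{rk}.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmom}}
We have $u_{0,0}=g_0\in\cE_0$. By \eqref{rec}, Lemmas~\ref{Lh} and~\ref{LG} and induction, $u_{p,q}\in\cE_{2p+q}$. By \eqref{upq}, $\E[L_{N+1}^pD_{N+1}^q]$ is a linear combination of $u_{0,q}(N),\dots,u_{p,q}(N)$. So it lies in $\cE_d$, which is \eqref{exact} with $N=n-1$.

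For \eqref{asymp}, discard the terms with $s\ge\alpha$ by \eqref{tail}. For the finitely many others use the expansion \cite[5.11.13]{NIST}
\[
\frac{\gG(n)}{\gG(n+s)}\sim n^{-s}\Bigl(1+\sum_{m\ge1}\theta_m(s)n^{-m}\Bigr),
\]
where the $\theta_m$ are polynomials with $\theta_m(0)=0$. It is uniform on compact sets of complex $s$, so it may be differentiated in $s$. The exponents that appear lie in $\cS$. Since $\theta_m(0)=0$, the power $\log^dn$ occurs only with $n^0$. \qed

\section{Cumulants and the variance}\label{Scum}

\subsection{Proof of Theorem~\ref{Tcum}}
Consider the formal series $U:=\sum_{p,q}\gl^p\mu^q\,\cP u_{p,q}(x)$. By \eqref{rec} and Lemmas~\ref{Lh} and~\ref{LG}, $\phi(\partial)U=(\gl x+\mu)U$. Write $\phi(s)=\sum_{j\ge1}\phi_js^j$ and $W:=\partial\log U$. Then
\begin{equation}\label{ric}
\sum_{j\ge1}\phi_j\,(\partial+W)^j1=\gl x+\mu.
\end{equation}
The part of the left side that is linear in $W$ is $(\phi(\partial)/\partial)W$, and $\phi(\partial)/\partial$ is a degree-preserving bijection on polynomials. The other terms are products of two or more factors $\partial^rW$, $r\ge0$. Since $W$ vanishes at $\gl=\mu=0$, induction on $p+q$ shows that the coefficient of $\gl^p\mu^q$ in $W$ has degree at most $p$.

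Let $W^*$ be the part of $W$ consisting of the monomials $(\gl x)^p\mu^q$. Terms of \eqref{ric} that contain a derivative of $W$ have no such monomials. Hence $\phi(W^*)=\gl x+\mu$, that is, $W^*=\rho(\gl x+\mu)$. So the coefficient of $\gl^p\mu^q$ in $\log U$ has degree at most $p+1$, and its term in $x^{p+1}$ is $\rho^{(p+q)}(0)x^{p+1}/((p+1)!\,q!)$.

The cumulant generating function $\log\E[e^{\theta L_n+\omega D_n}]$ is $\log u(n-1)$ evaluated at $\gl=1-e^{-\theta}$, $\mu=\omega e^{-\theta}$. Its coefficient of $\theta^p\omega^q$ is the coefficient of $\gl^p\mu^q$ plus a combination of those of $\gl^{p'}\mu^q$ with $p'<p$. This gives the degree and the top coefficient of $\kappa_{p,q}$. The cumulant is a combination of products of the $u_{p',q'}$ in which the numbers $2p'+q'$ add up to at most $2p+q$, so the error term follows from \eqref{Pf}. \qed

\subsection{Proof of Theorem~\ref{Tvar}}
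By \eqref{upq}, $\var[L_{N+1}]=(2u_{2,0}-u_{1,0}-u_{1,0}^2)(N)$. Since $h=-g_0'$, differentiation of \eqref{Gg} gives $G_0h=g_0''/2$, and $G_\gb h=h/\gb-(1-g_\gb)/\gb^2$ for $\gb>0$. Hence, for all $N\ge0$,
\begin{equation}\label{u1}
u_{1,0}=Gh=\frac{w_0}2g_0''-r_0g_0'-r_1+\sum_{i\ge1}\frac{w_i}{\gb_i^2}\,g_{\gb_i}.
\end{equation}
This is the expansion \cite[Theorem~8.1]{AJ4}, now as an identity. It gives
\[
F(x):=x\,\cP u_{1,0}(x)=\frac{w_0}2x^3+r_0x^2+\Bigl(\frac12-r_1\Bigr)x.
\]

To apply \eqref{PG0} to $f=hu_{1,0}$ we need $\cP G_0f$, including its constant term. Summation by parts, using $sg_s(j)/j=g_s(j-1)-g_s(j)$, gives
\begin{equation}\label{parts}
G_0(hg_s)(N)=\frac{1-g_s(N)-sh_Ng_s(N)}{s^2}+\sum_{j=1}^N\frac{g_s(j)}{j^2}.
\end{equation}
As $N\to\infty$, the last sum tends to
\[
\sum_{j\ge1}\frac1j\int_0^1y^{j-1}(1-y)^s\dd y=\psi'(1+s),
\]
locally uniformly for $\Re s>-1$. Thus $G_0(hg_\gb)(N)$ increases to $\psi'(\gb)$ for $\gb>0$. Also, expanding \eqref{parts} at $s=0$ and using \eqref{Pg},
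\begin{gather*}
\cP G_0h=\frac{x^2+\zeta(2)}2,\qquad \cP G_0(hg_0')=-\frac{x^3+5\zeta(3)}3,\\
\cP G_0(hg_0'')=\frac{x^4}4+\frac{\zeta(2)x^2}2+\frac{39\zeta(4)}8.
\end{gather*}
By \eqref{u1} and monotone convergence, \eqref{PG0} becomes
\begin{multline*}
\cP u_{2,0}=w_0\Bigl[w_0\Bigl(\frac{x^4}8+\frac{\zeta(2)x^2}4+\frac{39\zeta(4)}{16}\Bigr)
+r_0\frac{x^3+5\zeta(3)}3-r_1\frac{x^2+\zeta(2)}2+\Sigma\Bigr]\\
+r_0F-r_1F'+r_2F''-r_3F'''.
\end{multline*}
Using $w_0\zeta(2)=1$, $w_0^2\zeta(4)=\frac25$ and $w_0r_0\zeta(3)=\frac25-r_1$, we find that the polynomial part of the variance has coefficients
\begin{gather*}
v_3=\tfrac23w_0r_0,\qquad v_2=r_0^2-3w_0r_1-\tfrac12w_0,\qquad v_1=6w_0r_2-4r_0r_1-r_0,\\
v_0=\tfrac{38}{15}-\tfrac{10}3r_1+r_1^2+4r_0r_2-6w_0r_3+2w_0\Sigma.
\end{gather*}
Finally, \eqref{rk} and $\phi(s)=\sum_{j\ge1}(-1)^{j-1}\zeta(j+1)s^j$ give
\begin{gather*}
r_0=\frac{\zeta(3)}{\zeta(2)^2},\qquad r_1=\frac25-\frac{\zeta(3)^2}{\zeta(2)^3},\qquad
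r_2=\frac{\zeta(3)^3}{\zeta(2)^4}-\frac{4\zeta(3)}{5\zeta(2)}+\frac{\zeta(5)}{\zeta(2)^2},\\
r_3=-\frac{\zeta(3)^4}{\zeta(2)^5}+\frac{6\zeta(3)^2}{5\zeta(2)^2}-\frac{2\zeta(3)\zeta(5)}{\zeta(2)^3}+\frac{12\zeta(2)}{175}.
\end{gather*}
Substitution yields the stated values, and the error term comes from \eqref{Pf}. \qed

\section{Moment generating function of $L_n$}\label{Smgf}

We now take $\mu=0$, so that $u(N)=\E[(1-\gl)^{-L_{N+1}}]$, and solve \eqref{ueq} for complex $\gl=O(1/\ell)$. The construction follows the classical scheme of a WKB approximation with a boundary layer; see \cite{BO}.

Fix $T>2$. Choose $\eta>0$ and $0<\gd<\frac15$ such that $\rho$ is analytic in a neighbourhood of
\[
\Omega:=\{t:\ |\Re t|\le T,\ |\Im t|\le\eta\}
\]
and $\Re\rho\ge-1+5\gd$ on $\Omega$. There $\phi(\rho(t))=t$ and $\phi'(\rho(t))\rho'(t)=1$. By \eqref{phi}, $\Re\phi(s)\ge\phi(\Re s)$, and hence
\begin{equation}\label{rerho}
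\Re\rho(t)\le\rho(\Re t),\qquad t\in\Omega.
\end{equation}
Throughout this section $n$ is large, $M:=n-1$, $\gl\ell\in\Omega$ and $0\le N\le M$. Thus $\gl h_N\in\Omega$. Constants may depend on $T$ and on the order $K$ of the expansion, but not on $n$, $N$ or $\gl$. Errors are measured against
\begin{equation}\label{Z}
Z(N):=\exp\int_0^{h_N}\rho(x\Re\gl)\dd x\ \ge\ c\,(N+1)^{-1+5\gd}.
\end{equation}

\subsection{The jumps on a logarithmic scale}
For $N\ge1$ let $y_k:=h_N-h_{N-k}$, and let $\nu_N$ be the measure with mass $1/k$ at $y_k$ for $1\le k\le N$.

\begin{lemma}\label{Ldisc}
Let $0<\alpha<1$. If $f\in C^1[0,\infty)$, $f(0)=0$ and $|f'(y)|\le e^{\alpha y}$, then
\[
\Bigl|\int f\dd\nu_N-\int f\dd\nu\Bigr|\le C_\alpha N^{\alpha-1}.
\]
In particular, $\int ye^{\alpha y}\,\nu_N(\mathrm dy)$ is bounded in $N$.
\end{lemma}

\begin{proof}
The difference is at most $\int_0^\infty e^{\alpha y}|\nu_N(y,\infty)-\nu(y,\infty)|\dd y$, where $\nu(y,\infty)=-\log(1-e^{-y})$.

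Let $2\le j\le N$ and $y_{j-1}\le y<y_j$. Comparing harmonic sums with integrals gives $\frac{j-1}{N+1}\le1-e^{-y}\le\frac jN$. So $\nu(y,\infty)$ lies between $\log\frac Nj$ and $\log\frac{N+1}{j-1}$, and so does $\nu_N(y,\infty)=h_N-h_{j-1}$. Hence they differ by at most $3/j$. The interval $[y_{j-1},y_j)$ has length $1/(N-j+1)$, and $e^y\le eN/(N-j+1)$ on it. These intervals therefore contribute at most
\[
C\sum_{j=2}^N\frac{N^\alpha}{j\,(N-j+1)^{1+\alpha}}=O(N^{\alpha-1}).
\]
The range $y<y_1=1/N$ contributes $O(h_N/N)$. The range $y\ge h_N$, where $\nu_N(y,\infty)=0$, contributes $O(N^{\alpha-1})$. For the last statement, apply the first with a larger $\alpha$.
\end{proof}

\subsection{An approximate solution}
Fix $K\ge1$. Let $W_0:=\rho$, let $W_1,\dots,W_K$ be analytic functions on $\Omega$ to be chosen, and put
\[
W(\tau,\gl):=\sum_{j=0}^K\gl^jW_j(\tau),\qquad V(N):=\exp\int_0^{h_N}W(\gl x,\gl)\dd x.
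\]
By \eqref{rerho}, $|V|\le CZ$. With $\tau=\gl h_N$ we have
\begin{equation}\label{AV}
AV(N)=V(N)\int\bigl(J(\tau,\gl,y)-1\bigr)\,\nu_N(\mathrm dy),
\end{equation}
where
\[
J(\tau,\gl,y):=\exp\Bigl(-\int_0^yW(\tau-\gl y',\gl)\dd y'\Bigr).
\]

Let $J_j(\tau,y)$ be the Taylor coefficients of $J$ in $\gl$, with $\tau$ and $y$ held fixed. Then $J_0=e^{-\rho(\tau)y}$, and for $1\le j\le K$
\[
J_j=e^{-\rho(\tau)y}\bigl(-yW_j(\tau)+S_j(\tau,y)\bigr).
\]
Here $S_j$ is a polynomial in $y$ without constant term, whose coefficients are polynomials in $W_0,\dots,W_{j-1}$ and their derivatives. Since $\int ye^{-\rho y}\,\nu(\mathrm dy)=\phi'(\rho)\ne0$, we can choose $W_1,\dots,W_K$ in turn so that
\begin{equation}\label{transport}
\int(J_0-1)\dd\nu=-\tau,\qquad \int J_j\dd\nu=0\quad(1\le j\le K).
\end{equation}
(The first equation is $\phi(\rho(\tau))=\tau$.) The $W_j$ are real on the real axis. Since $S_1=\rho'(\tau)y^2/2$,
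\begin{equation}\label{W1}
W_1=-\frac{\phi''(\rho)\rho'}{2\phi'(\rho)}=\frac{\rho''}{2\rho'}.
\end{equation}

\begin{lemma}\label{Lapprox}
There are real sequences $b_1,\dots,b_K$, independent of $n$ and $\gl$, such that $b_j(N)=O((N+1)^{-1+3\gd})$ and $\tilde u:=V+\sum_{j=1}^K\gl^jb_j$ satisfies
\[
|(A+\gl h)\tilde u(N)|\le C|\gl|^{K+1}Z(N),\qquad 1\le N\le M.
\]
\end{lemma}

\begin{proof}
Let $\tau=\gl h_N$ and $0\le y\le h_N$. For $\gl'$ on the segment $[0,\gl]$, every point $\tau-\gl'y'$ with $0\le y'\le y$ lies in $\Omega$, and $|\gl'|y\le C$. So $|J(\tau,\gl',y)|\le Ce^{(1-5\gd)y}$. Each derivative in $\gl'$ of the exponent of $J$ is bounded by $y$ times a polynomial in $y$. Taylor's formula thus gives
\begin{equation}\label{taylor}
\Bigl|J-\sum_{j=0}^K\gl^jJ_j\Bigr|\le C|\gl|^{K+1}ye^{(1-4\gd)y}.
\end{equation}
By \eqref{AV}, \eqref{transport} and Lemma~\ref{Ldisc},
\begin{equation}\label{res}
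(A+\gl h)V(N)=\Delta(N,\gl)+O\bigl(|\gl|^{K+1}Z(N)\bigr),
\end{equation}
where
\[
\Delta(N,\gl):=V(N)\int\Bigl(\sum_{j=0}^K\gl^jJ_j(\gl h_N,y)-1\Bigr)(\nu_N-\nu)(\mathrm dy).
\]
Lemma~\ref{Ldisc} with $\alpha=1-4\gd$ gives
\begin{equation}\label{D1}
|\Delta(N,\gl)|\le CN^{-4\gd}Z(N).
\end{equation}

As a function of $\gl$, $\Delta(N,\gl)$ is analytic, does not depend on $n$, and vanishes at $0$. Choose $c_0\in(0,1)$ such that the disc $|\tau|\le c_0$ lies in $\Omega$ and $|\rho|\le\gd/2$ on it. On the whole disc $|\gl|\le c_0/h_N$ we have $|V(N)|\le CN^{\gd/2}$, so Lemma~\ref{Ldisc} with $\alpha=\gd$ gives $|\Delta(N,\gl)|\le CN^{-1+2\gd}$. By Cauchy's estimates, the Taylor coefficients $\Delta_j(N)$ of $\Delta(N,\cdot)$ satisfy
\begin{equation}\label{D2}
|\Delta_j(N)|\le C(h_N/c_0)^jN^{-1+2\gd},\qquad j\ge1.
\end{equation}

We claim that
\begin{equation}\label{D3}
\Delta(N,\gl)=\sum_{j=1}^K\gl^j\Delta_j(N)+O\bigl(|\gl|^{K+1}Z(N)\bigr).
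\end{equation}
If $|\gl|h_N\le c_0/2$, this follows by summing \eqref{D2} over $j>K$ and using \eqref{Z}. If $|\gl|h_N>c_0/2$, then by \eqref{D1}, \eqref{D2} and \eqref{Z} both $\Delta(N,\gl)$ and the sum are $O(N^{-3\gd}Z(N))$. This suffices, because now $N^{-3\gd}\le Ch_N^{-K-1}\le C|\gl|^{K+1}$.

Put $b_0:=0$. By \eqref{D2} and Lemma~\ref{Ldecay} we can solve in turn
\[
-Ab_j=\Delta_j+hb_{j-1},\qquad 1\le j\le K,
\]
with $b_j(N)=O(N^{-\alpha_j})$, where $1-2\gd>\alpha_1>\dots>\alpha_K=1-3\gd$. Then
\[
(A+\gl h)\sum_{j=1}^K\gl^jb_j=-\sum_{j=1}^K\gl^j\Delta_j+\gl^{K+1}hb_K.
\]
Since $hb_K=O(Z)$, the result follows from \eqref{res} and \eqref{D3}.
\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{Lstab}
If $f(0)=0$ and $|(A+\gl h)f(N)|\le Z(N)$ for $1\le N\le M$, then $|f(N)|\le C\ell Z(N)$ for $0\le N\le M$.
\end{lemma}

\begin{proof}
Let $\gl_0:=\Re\gl$ and $\tau:=\gl_0h_N$. The sequence $Z$ is $V$ formed with $K=0$ and $\gl_0$, and \eqref{AV} and \eqref{taylor} hold in this case too. Lemma~\ref{Ldisc} gives
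\[
\int(e^{-\rho(\tau)y}-1)\,\nu_N(\mathrm dy)=-\tau+O\bigl(|\rho(\tau)|N^{-4\gd}\bigr),
\]
and $|\rho(\tau)|\le C|\gl_0|h_N$. Hence $|(A+\gl_0h)Z|\le CZ/\ell$.

For a constant $R\le\ell$ let $\bar Z(N):=e^{Rh_N/\ell}Z(N)$. Then
\[
-(A+\gl_0h)\bar Z(N)=e^{Rh_N/\ell}\Bigl(-(A+\gl_0h)Z(N)+\sum_{k=1}^N\frac{Z(N-k)}k\bigl(1-e^{-Ry_k/\ell}\bigr)\Bigr).
\]
For $k\le(N+1)/2$ we have $k/N\le y_k\le1$, and so $Z(N-k)\ge cZ(N)$. The sum is therefore at least $cRZ(N)/\ell$, with $c$ independent of $R$. Fixing $R$ large enough, we get $-(A+\gl_0h)\bar Z\ge Z/\ell$, that is,
\[
(1-\gl_0)h_N\,\ell\bar Z(N)\ge\sum_{k=1}^N\frac{\ell\bar Z(N-k)}k+Z(N).
\]
On the other hand $0<1-\gl_0\le|1-\gl|$, so the hypothesis gives
\[
(1-\gl_0)h_N|f(N)|\le\sum_{k=1}^N\frac{|f(N-k)|}k+Z(N).
\]
By induction, $|f(N)|\le\ell\bar Z(N)\le e^R\ell Z(N)$.
\end{proof}

\subsection{The expansion}
We have $\tilde u(0)=1+\sum_j\gl^jb_j(0)=1+O(1/\ell)$. Apply Lemmas~\ref{Lapprox} and~\ref{Lstab} to $u-\tilde u/\tilde u(0)$, which vanishes at $0$. This gives
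\begin{equation}\label{uu}
u(N)=\frac{\tilde u(N)}{\tilde u(0)}+O\bigl(\ell^{-K}Z(N)\bigr),\qquad 0\le N\le M.
\end{equation}
For real $\gl$ we have $V\asymp Z$, while $\tilde u-V=O(Z/\ell)$. Thus
\begin{equation}\label{uZ}
cZ(N)\le u(N)\le CZ(N),\qquad 0\le N\le M,\quad \gl\text{ real}.
\end{equation}

The next result contains Theorem~\ref{Tmgf}, since $T$ is arbitrary.

\begin{theorem}\label{Tcomplex}
There are analytic functions $B_j$ on $\Omega':=\{|\Re t|\le T-1,\ |\Im t|\le\eta/2\}$, with $B_0$ given by \eqref{B0}, such that for each $K\ge1$, uniformly on $\Omega'$,
\[
\E\bigl[e^{tL_n/\ell}\bigr]=e^{\ell\gL(t)}\sum_{j=0}^{K-1}B_j(t)\ell^{-j}+O\bigl(\ell^{-K}e^{\ell\gL(\Re t)}\bigr).
\]
\end{theorem}

\begin{proof}
The left side is $u(M)$ for $\gl=1-e^{-t/\ell}$. The number $t':=\gl\ell=t-t^2/(2\ell)+\cdots$ lies in $\Omega$ for large $n$, and $Z(M)=e^{\ell\gL(\Re t')}\asymp e^{\ell\gL(\Re t)}$. By \eqref{Z} we have $b_j(M)=O(M^{-2\gd}Z(M))$, so in \eqref{uu} we may replace $\tilde u(M)$ by $V(M)$. Now
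\[
\log V(M)=\ell\gL(t')+\sum_{j=1}^K\gl^{j-1}\int_0^{t'}W_j(\tau)\dd\tau.
\]
Expanding $V(M)e^{-\ell\gL(t)}/\tilde u(0)$ in powers of $1/\ell$ gives the result, since $\Re\gL(t)\le\gL(\Re t)$ by \eqref{rerho}. Asymptotic expansions are unique, so for real $t$, and hence on $\Omega'$, the $B_j$ do not depend on $K$ or $T$.

By \eqref{W1}, the leading coefficient is
\[
B_0(t)=\bigl(\rho'(t)/\rho'(0)\bigr)^{1/2}e^{-t^2\gL'(t)/2}.
\]
This is \eqref{B0}, because $\rho'(t)=1/\psi'(1+\rho(t))$ and
\[
t^2\gL'(t)=t\rho(t)-\int_0^t\rho(\tau)\dd\tau=\int_0^{\rho(t)}\phi(s)\dd s=\log\gG(1+\rho(t))+\gamma\rho(t).\qedhere
\]
\end{proof}

\section{Local estimates and large deviations}\label{Slocal}

\subsection{Away from the real axis}
The next proof shows that the number of jumps needed to halve the state has a uniformly distributed component. Extracting such a component is a familiar route to local limit theorems; compare \cite{McD}.

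\begin{lemma}\label{Laway}
For each $\eps>0$ there is $c>0$ such that, for large $n$, real $|t|\le T-1$ and $\eps/\ell\le|\xi|\le\pi$,
\[
\bigl|\E\bigl[e^{(t/\ell+\ii\xi)L_n}\bigr]\bigr|\le Cn^{-c}\,\E\bigl[e^{tL_n/\ell}\bigr].
\]
\end{lemma}

\begin{proof}
Let $z:=e^{t/\ell}$, $u(N):=\E[z^{L_{N+1}}]$ and $\chi(N):=\E[(ze^{\ii\xi})^{L_{N+1}}]/u(N)$. Then $|\chi|\le1$. By \eqref{uZ} and the bounds on $\rho$,
\begin{equation}\label{ratio}
c\Bigl(\frac{N'+1}{N+1}\Bigr)^{C}\le\frac{u(N')}{u(N)}\le C\Bigl(\frac{N+1}{N'+1}\Bigr)^{1-5\gd},
\qquad 0\le N'\le N\le M.
\end{equation}

Fix $N$ with $\sqrt M<N\le M$. Let $(Y_j)$ be the jump chain started at $N$, and let $\sigma$ be the first $j$ with $Y_j\le N/2$. Let $\hP$ be the law of the chain weighted by $z^{L_{N+1}}/u(N)$. Under $\hP$ it is again a Markov chain, which moves from $N''$ to $N'<N''$ with probability
\begin{equation}\label{tilt}
\frac{z\,u(N')}{(N''-N')\,h_{N''}\,u(N'')}.
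\end{equation}
Put $Q(j,N'):=\hP(\sigma=j,\ Y_\sigma=N')$. By the Markov property,
\begin{equation}\label{chi}
|\chi(N)|\le\sum_{N'\le N/2}\omega(N')\,|\chi(N')|,\qquad
\omega(N'):=\Bigl|\sum_jQ(j,N')e^{\ii j\xi}\Bigr|.
\end{equation}
Clearly $\omega(N')\le\hP(Y_\sigma=N')$. We need two further bounds on $\omega$.

\emph{A moment bound.} Let $N/2<N''\le N$. By \eqref{ratio}, the probability \eqref{tilt} is at least $c/(Nh_N)$ for $N/4\le N'\le N/2$, and at most $C(Nh_N)^{-1}\bigl(\frac{N+1}{N'+1}\bigr)^{1-5\gd}$ for $N'<N/4$. Given $Y_{\sigma-1}=N''$, the law of $Y_\sigma$ is the law \eqref{tilt} conditioned on $[0,N/2]$. Hence
\[
\hP(Y_\sigma=N')\le\frac CN\Bigl(\frac{N+1}{N'+1}\Bigr)^{1-5\gd},\qquad N'<N/4,
\]
and therefore
\begin{equation}\label{om1}
\sum_{N'}\omega(N')\Bigl(\frac{N+1}{N'+1}\Bigr)^{\gd}\le C.
\end{equation}

\emph{Loss of mass.} Let $j_*:=\lfloor h_N/4\rfloor$; thus $c\ell\le j_*\le\ell$. Under $\Pr$ the mean jump from a state $1\le N''\le N$ is $N''/h_{N''}\le N/h_N$. By Markov's inequality, $\Pr(Y_{j-1}>N/2)\ge\frac12$ for $1\le j\le j_*$. From each state in $(N/2,N]$, a given $N'\le N/2$ is reached in one step with probability at least $1/(Nh_N)$. So for $1\le j\le j_*$ and $N/4\le N'\le N/2$,
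\[
Q(j,N')=z^j\,\frac{u(N')}{u(N)}\,\Pr(\sigma=j,\ Y_\sigma=N')\ge\frac{c_1}{Nj_*}.
\]
Next, for some $c_2>0$ depending on $\eps$,
\[
\frac1{j_*}\Bigl|\sum_{j=1}^{j_*}e^{\ii j\xi}\Bigr|=\frac{|\sin(j_*\xi/2)|}{j_*|\sin(\xi/2)|}\le1-c_2.
\]
Indeed, the ratio is at most $\frac12$ if $j_*|\xi|\ge2\pi$. Otherwise it is $(1+o(1))\sin(v)/v$, with $v=j_*|\xi|/2\in[c\eps,\pi]$. Subtracting $c_1/(Nj_*)$ from each $Q(j,N')$ with $j\le j_*$ and using the triangle inequality, we get $\omega(N')\le\hP(Y_\sigma=N')-c_1c_2/N$ for $N/4\le N'\le N/2$. Hence, for some $c_3>0$,
\begin{equation}\label{om2}
\sum_{N'}\omega(N')\le1-c_3.
\end{equation}

By \eqref{om1}, \eqref{om2} and H\"older's inequality, for a small constant $\vartheta>0$,
\[
\sum_{N'}\omega(N')\Bigl(\frac{N+1}{N'+1}\Bigr)^{\vartheta}\le(1-c_3)^{1-\vartheta/\gd}\,C^{\vartheta/\gd}\le1.
\]
The bound $|\chi(N)|\le\bigl((\sqrt M+1)/(N+1)\bigr)^\vartheta$ is trivial for $N\le\sqrt M$. By \eqref{chi} and induction it holds for all $N\le M$. Take $N=M$.
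\end{proof}

\subsection{Proof of Theorems~\ref{Tlocal} and~\ref{Ttail}}
What remains is the usual saddle-point inversion, as in \cite{Dan,BR}. The point $t=t(x)$ stays in a compact set; choose $T$ with $|t|\le T-1$ on it. Since $k=x\ell^2$, Fourier inversion gives
\begin{equation}\label{inv}
\Pr(L_n=k)=\frac1{2\pi\ell}\int_{-\pi\ell}^{\pi\ell}\E\bigl[e^{(t+\ii y)L_n/\ell}\bigr]e^{-\ell x(t+\ii y)}\dd y.
\end{equation}
Let
\[
\Phi(y):=\gL(t+\ii y)-\gL(t)-\ii xy=-\tfrac12\gL''(t)y^2+O(|y|^3).
\]
Choose $\eps\in(0,\eta/2)$, uniformly in $t$, such that $\Re\Phi(y)\le-cy^2$ for $|y|\le\eps$. By Lemma~\ref{Laway} and Theorem~\ref{Tmgf}, the range $|y|>\eps$ contributes $O(n^{-c}e^{-\ell\gL^*(x)})$ to \eqref{inv}. On the rest we use Theorem~\ref{Tcomplex} with $K+1$ in place of $K$, and obtain
\[
\Pr(L_n=k)=\frac{e^{-\ell\gL^*(x)}}{2\pi\ell}
\Bigl(\sum_{j=0}^K\ell^{-j}\int_{-\eps}^\eps B_j(t+\ii y)e^{\ell\Phi(y)}\dd y+O(\ell^{-K-1})\Bigr).
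\]
Laplace's method expands each integral, uniformly in $t$. After the substitution $y=v/\sqrt\ell$, the term of relative order $\ell^{-m/2}$ is $e^{-\gL''(t)v^2/2}$ times a polynomial in $v$ of the parity of $m$, with coefficients continuous in $t$. The odd terms integrate to zero, so only integer powers of $1/\ell$ remain. The leading term is $B_0(t)\sqrt{2\pi/(\ell\gL''(t))}$, and $B_0(t)$ is bounded away from $0$. This proves Theorem~\ref{Tlocal}.

For Theorem~\ref{Ttail}, let first $x>3/\pi^2$, so that $t\ge c>0$. Formula \eqref{inv} holds for every integer $k'$, with $k'/\ell$ in place of $\ell x$ and the same $t$. Summing over $k'\ge k$ shows that $\Pr(L_n\ge k)$ is given by \eqref{inv} with the extra factor $(1-e^{-(t+\ii y)/\ell})^{-1}$ in the integrand. This factor is $O(\ell)$ for all $y$, and equals $\ell(t+\ii y)^{-1}(1+O(1/\ell))$ for $|y|\le\eps$. The same calculation then applies, and the leading term is multiplied by $\ell/t$. If $x<3/\pi^2$, then $t\le-c$, and we sum over $k'\le k$ instead. The extra factor is $(1-e^{(t+\ii y)/\ell})^{-1}$, and the leading term is multiplied by $\ell/|t|$. \qed

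\section{Final remarks}

{\bf 1.} The two halves of the article check each other. Theorem~\ref{Tcomplex} implies that the coefficients of $\ell^3$ and $\ell^2$ in $\var[L_n]$ are $\gL''(0)$ and $(\log B_0)''(0)$. Evaluating these from \eqref{B0} and the Taylor series of $\rho$ gives the values $v_3$ and $v_2$ found in Section~\ref{Scum}.

{\bf 2.} We have not tried to minimize $n_0$ in Theorem~\ref{Tmom}; by \eqref{u1}, the value $n_0=1$ works for $\E[L_n]$. Theorem~\ref{Tlocal} does not cover $k/\log^2n\to0$ or $k/\log^2n\to\infty$, where the saddle point leaves every compact set and the constants in Section~\ref{Smgf} are no longer uniform.

\end{document}
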